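\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Creation and annihilation operators for 1--d spinless Fermions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kohler's theorem constructs orthogonal eigenfunctions of 1--d interacting spinless Fermions with creation and annihilation operators that integrate over interlacing positions. We give a self--contained proof for all couplings $\lambda>-1$, on the line and on the ring. It rests on one integral equation, which is checked on polynomials and extended by Weierstrass' approximation theorem. Neither Dunkl operators nor Heckman--Opdam theory are needed, and all normalisation constants come out explicitly. On the ring the annihilation integral must be averaged over the choice of origin; a two--particle example shows that this correction is necessary.
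\end{abstract}

\section{Introduction}
\label{sec:intro}

The Calogero--Moser--Sutherland (CMS) models \cite{cal,sut} are the basic one--dimensional quantum gases that remain solvable with a non--local interaction. Their eigenfunctions can be built one particle at a time, by integrating over old positions $y$ that interlace the new positions $x$,
\begin{equation}\label{interlace}
x_1>y_1>x_2>\dots>y_N>x_{N+1}\ .
\end{equation}
The prototype is the Dixon--Anderson integral \cite{dix,and}. Such recursions were found for Jack polynomials in \cite{oo,kms} and for the rational model in \cite{gk}. Kohler \cite{koh} interpreted them as Fermionic creation operators. His Theorem~1 treats all these models together, supplies the annihilation operators, and asserts that the resulting states are orthogonal.

The argument in \cite{koh} is formal in two places. Sign functions are differentiated on hyperplanes where the kernel may be infinite, and orthogonality is inferred from selfadjointness for states that are not normalisable. The rigorous route known to me first identifies the integrals with Jack, Bessel or Heckman--Opdam functions. It then quotes three separate orthogonality theorems, due to Macdonald \cite{mac}, de Jeu \cite{jeu} and Opdam \cite{opd}. In the hyperbolic case the identification is itself substantial. Borodin and Gorin \cite{bg} pass to a limit from Macdonald polynomials. Cherepanov and Khoroshkin \cite{ck} use an identity of Rains to compare with the representation of Halln\"as and Ruijsenaars \cite{hr,bcdk}.

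The proof below needs none of this. If one of the new particles is sent to $-\infty$, the creation operator becomes an operator that conserves the particle number and is diagonal on our states (Lemma~\ref{lem}). For polynomial states this amounts to setting a variable to zero. The polynomial states are the moments of a positive measure, so they determine all the others. Finally, a spatial cut--off is just one more particle. Annihilation and orthogonality integrals are therefore evaluated by the same lemma.

Several ingredients have a history. The computation with positive and negative charges goes back to Sen \cite{sen,lan}, and the triangularity argument is the classical one \cite{sut,mac}. The operator of Lemma~\ref{lem} is a Baxter operator. It was diagonalised on Jack polynomials in \cite{kms}, and in the hyperbolic model, for $-1<\lambda<0$ and real spectral parameter, in \cite{ck}. The Cauchy identity \eqref{cauchy} is known \cite{kad,bg,sun}; see \cite{war} for a related use of the interlacing recursion. Computing a regularised scalar product recursively with a Baxter operator is the method of Belousov, Derkachov, Kharchev and Khoroshkin \cite{bdkk} for the Ruijsenaars model. Extension from integer parameters is a familiar device for Selberg integrals. The contribution here is the short route through these facts, valid for all couplings and all three geometries.

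Sec.~\ref{sec:result} states and discusses the theorem, Sec.~\ref{sec:appl} illustrates it, and Sec.~\ref{sec:proofs} contains the proofs.

\section{Statement of the result}
\label{sec:result}

We study
\begin{equation}
H_N=-\sum_{j=1}^N\partial_j^2+\sum_{j\ne l}V(x_j-x_l)\ ,\qquad P_N=-i\sum_{j=1}^N\partial_j
\end{equation}
on the line (scattering boundary conditions, SBC) or on a ring of length $L$ (periodic boundary conditions, PBC). An antisymmetric function is specified by its values on the chamber $W_N=\{x_1>\dots>x_N\}$; for PBC we add the condition $x_1-x_N<L$. The pairing $\langle\psi|\phi\rangle$ is the integral of $\psi^*\phi$ over $\mathbb R^N$ or $[0,L]^N$. We write $\tr x=\sum_jx_j$, and $y\prec x$ for $x_1>y_1>x_2>y_2>\dots$. A prime on a vector deletes its last entry.

Let $f$ be a real odd function, of class $C^1$ away from $0$, such that
\begin{equation}\label{feq}
f(x)f(y)+f(x)f(z)+f(y)f(z)=c\qquad\text{for }x+y+z=0\ .
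\end{equation}
For PBC, $f$ is $L$--periodic and the exceptional set is $L\mathbb Z$. As in \cite{koh}, the contact interaction $f=\eta\,\sgn x$ is admitted for both boundary conditions. We show below that all other solutions are
\begin{equation}\label{list}
f=\lambda\,\frac{s'}{s}\ ,\qquad s(x)=\frac{\sinh\alpha x}{\alpha}\ ,\qquad
\alpha\ge0\ \text{(SBC)}\ ,\quad\alpha=\frac{i\pi}{L}\ \text{(PBC)}\ ,
\end{equation}
with $s(x)=x$ for $\alpha=0$. As in \cite{koh} we require $\lambda>-1$, since otherwise the integrals diverge, and we put $g=\lambda+1$. For the contact interaction we put $\lambda=0$. Let $F$ be the even primitive of $f$, that is $\lambda\log|s|$ or $\eta|x|$. For $x\in\mathbb R^{N+1}$ and $y\in\mathbb R^N$ the creation and annihilation functions are
\begin{align}
a_u^\dagger(x,y)&=\exp\Big[\sum_{j,l}F(x_j-y_l)-\sum_{j<l}F(x_j-x_l)-\sum_{j<l}F(y_j-y_l)\Big]\,e^{iu(\tr x-\tr y)}\ ,\nonumber\\
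a_u(y,x)&=a^\dagger_{-u}(x,y)\ .\label{kernel}
\end{align}
For SBC the quasimomenta $k_j$ are real and distinct, $\ell=2\pi$, and $\delta(\cdot,\cdot)$ is Dirac's delta. For PBC they are real and satisfy
\begin{equation}\label{admissible}
k_j-k_{j+1}\in\frac{2\pi}{L}\,(g+\mathbb N_0)\ ,
\end{equation}
$\ell=L$, and $\delta(\cdot,\cdot)$ is Kronecker's delta.

\begin{theorem}[Spinless Fermions, {\cite[Theorem 1]{koh}}]\label{thm}
\leavevmode
\begin{enumerate}
\item The functions \eqref{kernel} solve
\[
[H_{N+1}(x)-H_N(y)]\,a_u^\dagger=u^2a_u^\dagger\ ,\qquad[H_N(y)-H_{N+1}(x)]\,a_u=-u^2a_u\ .
\]
\item The potential in these equations is $V=f^2-f'+c$.
\item Let $\psi_1=e^{ik_1x_1}$. With the constants $C_N(k)$ of Eq.~\eqref{norm} below, the states
\begin{equation}\label{create}
\psi_{N+1}(k,x)=\frac{C_N(k)}{\sqrt{N+1}}\int_{y\prec x}a^\dagger_{k_{N+1}}(x,y)\,\psi_N(k',y)\,dy
\end{equation}
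satisfy
\begin{equation}\label{annih}
\sqrt{N+1}\,C_N(k)\int_{y\prec x}a_u(y,x)\,\psi_{N+1}(k,x)\,dx=\ell\,\delta(u,k_{N+1})\,\psi_N(k',y)\ .
\end{equation}
For SBC this holds for real $u\neq k_1,\dots,k_N$; the other quasimomenta are covered as well, because $\psi_{N+1}$ is antisymmetric in $k$. For PBC it holds for $u\in k_{N+1}-\frac{2\pi}L\mathbb N_0$.
\item The states are eigenfunctions with quadratic dispersion:
\[
H_N\psi_N=\Big(\sum_jk_j^2\Big)\psi_N\ ,\qquad P_N\psi_N=\Big(\sum_jk_j\Big)\psi_N\ .
\]
\item They are orthogonal (for PBC, whenever they obey the same boundary condition):
\begin{equation}\label{orth}
\langle\psi_N(p)|\psi_N(k)\rangle=\det\big[\ell\,\delta(p_j,k_l)\big]_{1\le j,l\le N}\ .
\end{equation}
\end{enumerate}
\end{theorem}

The following paragraphs complete the statement and compare it with \cite{koh}.

\paragraph{Condition on the potential}
Write \eqref{feq} as $f(x)f(y)-f(x+y)\,(f(x)+f(y))=c$. Apply $\partial_x-\partial_y$ and multiply by $f(x)+f(y)$. This gives
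\[
f'(x)\,(f(y)^2+c)=f'(y)\,(f(x)^2+c)\ .
\]
So on $(0,\infty)$, or on $(0,L)$, either $f$ is constant or $\lambda f'=-(f^2+c)$ with some $\lambda\ne0$. In the second case $f=\lambda s'/s$ with $s''=\alpha^2s$ and $c=-\lambda^2\alpha^2$. A finite limit $f(0+)$ would force $f^2+c=0$, by letting $y\to0$. Hence $s(0)=0$, and the position of the next zero of $s$ gives \eqref{list}. The potential is $V=\lambda(\lambda+1)/s^2$. The function $\tanh$, which also appears in Table~1 of \cite{koh}, does not satisfy the hypothesis \eqref{feq}: put $z=0$.

\paragraph{Statistical functions}
In \cite{koh} the integrals extend over all orderings and contain the factor $\det[\sgn(x_j-y_l),1]$. Subtracting consecutive rows shows that, on ordered arguments, this factor is $2^N$ if $y\prec x$ and zero otherwise. The two formulations thus differ only by constants.

\paragraph{Normalisation}
For SBC put $\sigma(t)=e^{-\alpha|t|}|s(t)|$ and, for $\Im u>0$,
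\begin{equation}
\gamma(u)=\int_0^\infty e^{iut}\sigma(t)^\lambda\,dt=
\begin{cases}(2\alpha)^{-g}B(-iu/2\alpha,\,g)\ ,&\alpha>0\ ,\\ \Gamma(g)\,(-iu)^{-g}\ ,&\alpha=0\ .\end{cases}
\end{equation}
This function extends smoothly and without zeros to real $u\ne0$, where $\gamma(-u)=\gamma(u)^*$. With $\kappa_j=L(k_j-k_{N+1})/2\pi$ the constants are
\begin{equation}\label{norm}
C_N(k)=\prod_{j=1}^N
\begin{cases}\sgn(k_j-k_{N+1})\,\big|\gamma(k_j-k_{N+1})\big|^{-1}&\text{(SBC)}\ ,\\[2pt]
(2\pi/L)^{g}\,\big[B(\kappa_j,g)\,B(\kappa_j-\lambda,g)\big]^{-1/2}&\text{(PBC)}\ .\end{cases}
\end{equation}

\paragraph{Periodicity}
We shall see that moving one particle around the ring multiplies $\psi_N$ by the boundary phase $e^{i(k_NL+\pi\lambda(N-1))}$. The phase equals one exactly when $k$ solves the Bethe equations
\[
k_j=\frac{2\pi}L\Big(I_j+\frac\lambda2\,(N+1-2j)\Big)\ ,\qquad I_1>\dots>I_N\ \text{integers}\ .
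\]
Each step of the recursion changes the phase by $e^{\pm i\pi\lambda}$, so the intermediate states have to be allowed a phase. The decreasing order of the quasimomenta is that of \cite[Sec.~3.3]{koh}. For non--integer $\lambda$, deleting an inner quasimomentum would violate \eqref{admissible}.

\paragraph{Integration boundaries}
For PBC the variables in \eqref{annih} are confined to an interval $(b,b+L)$. The resulting function of $y$ is extended to $W_N$ with the boundary phase of $\psi_N(k')$, and is then \emph{averaged over} $b\in[0,L]$. In \cite{koh} the origin is fixed at $b=0$. In that form the formula is false already for two free particles (Sec.~\ref{sec:free}).

For SBC the integrals \eqref{annih} and \eqref{orth} diverge and are meant as distributions in the quasimomenta. We define them by inserting, on the chamber, the cut--off $e^{\varepsilon\tr x}\chi_R(x)$, where
\begin{equation}\label{cutoff}
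\chi_R(x)=\mathbf 1_{x_1<R}\prod_j\Big(\frac{\sigma(R-x_j)}{\sigma(R)}\Big)^\lambda\ ,
\end{equation}
and letting first $\varepsilon\downarrow0$, then $R\to\infty$. The cut--off tends to $1$ locally uniformly. The following supplement shows that orthogonality does not depend on it.

\begin{proposition}[Wave packets]\label{prop}
For SBC and $h\in C_c^\infty(W_N)$, the function $Th=(2\pi)^{-N/2}\int h(k)\,\psi_N(k,\cdot)\,dk$ is square integrable and $\|Th\|=\|h\|$.
\end{proposition}

\section{Applications}
\label{sec:appl}

We write $\Phi_k$ for the states without their constants:
\begin{equation}\label{Phi}
\Phi_{k_1}=e^{ik_1x_1}\ ,\qquad\Phi_{(k,u)}(x)=\int_{y\prec x}a^\dagger_u(x,y)\,\Phi_k(y)\,dy\ .
\end{equation}
Thus $\psi_N=(N!)^{-1/2}\,C_1\cdots C_{N-1}\,\Phi_k$ on $W_N$.

\subsection{Free particles and $\delta$--interaction}
\label{sec:free}

On the domain \eqref{interlace}, comparison of the coefficients of each variable gives
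\begin{equation}\label{alt}
\sum_{j,l}|x_j-y_l|=\sum_{j<l}|x_j-x_l|+\sum_{j<l}|y_j-y_l|\ .
\end{equation}
Hence $F=\eta|x|$ has the same kernel there as $F=0$, and in both cases
\[
\Phi_k=\frac{\det[e^{ik_jx_l}]}{\prod_{j<l}i(k_j-k_l)}\ .
\]
This function vanishes where two particles meet, so $V=-2\eta\,\delta(x)$ acts on it as zero. Parts 3--5 for the contact interaction are therefore the case $\lambda=0$ of \eqref{list}.

For two free particles on the ring, with $q=k_1-k_2$, one finds
\[
\int_y^{b+L}\!dx_1\int_b^y\!dx_2\;a_{k_2}(y,x)\,\Phi_k(x)=\frac L{q^2}\,\big(e^{ik_1y}-e^{iqb}\,e^{ik_2y}\big)\ .
\]
For fixed $b$ this is not a momentum eigenfunction. The average over $b$ removes the second term.

\subsection{Calogero--Moser--Sutherland systems}

Put $D(x)=\prod_{j<l}|s(x_j-x_l)|$. On the ring, $\Phi_k/D^g$ is a plane wave times a Jack polynomial. Then \eqref{create} is the formula of \cite{oo}, and part~5 yields the orthogonality and the norms of Jack polynomials. On the line, $\Phi_k/D^g$ is a multiple of a multivariate Bessel function \cite{gk} or of a Heckman--Opdam function \cite{bg,ck}. Proposition~\ref{prop} is then the orthogonality half of the corresponding Plancherel theorem. None of these identifications is used below.

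\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm}}

Step 1 applies to every $f$. Steps 2--4 treat \eqref{list} on the line, and Step 5 treats the ring. We allow complex $k$ in \eqref{Phi}. Directly from the definition, for scalars $u$ and $t$,
\begin{equation}\label{shift}
\Phi_{k+u}(x)=e^{iu\tr x}\,\Phi_k(x)\ ,\qquad\Phi_k(x+t)=e^{it\tr k}\,\Phi_k(x)\ ,\qquad|\Phi_k|\le\Phi_{i\Im k}\ .
\end{equation}
We denote the Vandermonde product by $\Delta$ and the elementary symmetric polynomials by $e_r$.

\paragraph{1.) The differential equations}
Merge $x$ and $y$ into one list $\xi_1,\dots,\xi_n$ with $n=2N+1$. Give charge $\epsilon_j=1$ to the $x$'s and $\epsilon_j=-1$ to the $y$'s. Then $a_0^\dagger=e^U$ with $U=-\sum_{j<l}\epsilon_j\epsilon_lF(\xi_j-\xi_l)$. With $f_{jl}=f(\xi_j-\xi_l)$,
\begin{multline}\label{source}
e^{-U}\sum_j\epsilon_j\partial_j^2e^U=\sum_{j<l}(\epsilon_j+\epsilon_l)\,(f_{jl}^2-f'_{jl})\\
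+2\sum_{j<l<m}\epsilon_j\epsilon_l\epsilon_m\,(f_{jl}f_{jm}+f_{lj}f_{lm}+f_{mj}f_{ml})\ .
\end{multline}
By \eqref{feq} the last bracket is $-c$. Since the total charge is $1$,
\[
-2\sum_{j<l<m}\epsilon_j\epsilon_l\epsilon_m=n-1=\sum_{j<l}(\epsilon_j+\epsilon_l)\ .
\]
So \eqref{source} equals $\sum_{j<l}(\epsilon_j+\epsilon_l)V(\xi_j-\xi_l)$, which says that $[H_{N+1}(x)-H_N(y)]\,e^U=0$. The plane wave in \eqref{kernel} adds $u^2$, with no cross term because $\sum_j\partial_jU=0$. The equation for $a_u$ is the same equation. For the contact interaction $U$ is Lipschitz and the computation holds for distributions. This proves parts 1 and 2.

Replacing $f$ by $-gs'/s$ leaves $V$ unchanged. Hence \eqref{source} with all charges $+1$ shows that $D^g$ is an eigenfunction of $H_N$, and so
\begin{equation}\label{gauge}
D^{-g}H_ND^g=-\sum_j\partial_j^2-2g\sum_{j<l}\frac{s'}{s}(x_j-x_l)\,(\partial_j-\partial_l)+\text{const}\ .
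\end{equation}
This operator is polynomial in $g$ and preserves smooth symmetric functions.

\paragraph{2.) Creation}
For real $z_1>\dots>z_{N+1}$, and weights $\omega_j>0$ with sum $1$, define $\zeta$ by
\begin{equation}\label{roots}
\prod_{l=1}^N(t-\zeta_l)=\sum_{j=1}^{N+1}\omega_j\prod_{m\ne j}(t-z_m)\ .
\end{equation}
This is the Dixon--Anderson substitution. It maps the simplex of weights bijectively onto $\{\zeta\prec z\}$, with inverse $\omega_j=\prod_l(z_j-\zeta_l)/\prod_{m\ne j}(z_j-z_m)$. Passing through the coefficients of \eqref{roots}, two Vandermonde determinants give $d\omega=\Delta(\zeta)\,d\zeta/\Delta(z)$. Therefore
\begin{equation}\label{M}
(M\varphi)(z):=\int\varphi(\zeta)\prod_j\omega_j^\lambda\,d\omega
=\Delta(z)^{-2\lambda-1}\int_{\zeta\prec z}\Delta(\zeta)\prod_{j,l}|z_j-\zeta_l|^\lambda\,\varphi(\zeta)\,d\zeta\ .
\end{equation}
A symmetric analytic $\varphi$ is an analytic function of the $e_r(\zeta)$, and these are polynomials in $z$ and $\omega$ by \eqref{roots}. So $M\varphi$ is again symmetric and analytic, also where some $z_j$ coincide.

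For $\alpha=0$ we take $z=x$ and obtain $\Phi_{(k,0)}/D^g=M[\Phi_k/D^g]$. For $\alpha>0$ we put $z_j=e^{2\alpha x_j}$, $\zeta_l=e^{2\alpha y_l}$ and $\tilde\Delta(z)=\prod_{j<l}\frac{z_j-z_l}{2\alpha}$. Using $s(x_j-y_l)=(z_j-\zeta_l)/(2\alpha\sqrt{z_j\zeta_l})$ we obtain
\begin{equation}\label{bridge}
\int_{y\prec x}a_0^\dagger(x,y)\,\tilde\Delta(\zeta)^g\varphi(\zeta)\,dy=\tilde\Delta(z)^g\,M[e_N^{-g}\varphi](z)\ .
\end{equation}
Together with \eqref{shift} this gives
\begin{equation}\label{J}
\Phi_k=\tilde\Delta^g J_\mu\ ,\qquad ik_j=2\alpha\,(\mu_j+g(N-j))\ ,
\end{equation}
where $J_{\mu_1}=z_1^{\mu_1}$ and $J_{(\mu,m)}=e_{N+1}^m\,MJ_{\mu-m}$. In both cases $\Phi_k/D^g$ is symmetric and analytic on $\mathbb R^N$.

Now let $\psi=D^g\varphi$ with $\varphi$ smooth and symmetric. We claim that
\begin{equation}\label{intertwine}
H_{N+1}\int_{y\prec x}a_u^\dagger\,\psi\,dy=\int_{y\prec x}a_u^\dagger\,(H_N+u^2)\psi\,dy\ ,\qquad x\in W_{N+1}\ .
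\end{equation}
Put $\Pi=\prod_l(x_l-y_l)(y_l-x_{l+1})$. On the closed box $y\prec x$ the product $a_u^\dagger\psi$ is $\Pi^\lambda D(y)$ times a smooth function. Hence the flux $a_u^\dagger\nabla_y\psi-\psi\nabla_ya_u^\dagger$ is $\Pi^{\lambda-1}$ times a smooth function. For $\lambda>2$ we may thus differentiate under the integral, use Step 1, and apply Green's formula without boundary terms. This gives \eqref{intertwine} for $\lambda>2$. For fixed $\varphi$ both sides are holomorphic in $\Re\lambda>-1$, as one sees from \eqref{gauge} after rescaling the box to the unit cube. So \eqref{intertwine} holds for all $\lambda>-1$. Part 4 follows by induction, the momentum equation being contained in \eqref{shift}.

\paragraph{3.) The integral equation}
Let $x$ have as many entries as $y$, or one more. For $y\prec x$ put
\[
K_u(x,y)=e^{iu(\tr x-\tr y)}\left(\frac{\prod_{j,l}\sigma(x_j-y_l)}{\prod_{j<l}\sigma(x_j-x_l)\prod_{j<l}\sigma(y_j-y_l)}\right)^{\lambda},
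\]
and put $K_u=0$ otherwise. If $x$ has one more entry, then $K_u=a_u^\dagger$ on $y\prec x$ by \eqref{alt}.

\begin{lemma}\label{lem}
Let $x$ and $y$ both have $N$ entries, and let $\Im(u-k_j)>0$ for all $j$. Then, with absolute convergence,
\begin{align}
\int K_u(x,y)\,\Phi_k(y)\,dy&=\prod_j\gamma(u-k_j)\;\Phi_k(x)\ ,\label{Q}\\
\int K_u(x,y)\,\Phi_{-k}(x)\,dx&=\prod_j\gamma(u-k_j)\;\Phi_{-k}(y)\ .\label{Qt}
\end{align}
\end{lemma}

\noindent\emph{Proof.}
The reflection $x_j\mapsto-x_{N+1-j}$ turns \eqref{Q} into \eqref{Qt}, and by \eqref{shift} we may take $u=0$. Let first $\alpha>0$. Eq.~\eqref{bridge} remains valid at $z_{N+1}=0$, that is $x_{N+1}=-\infty$, where $a_0^\dagger$ becomes $K_0$. Writing $ik_j=2\alpha(\mu_j+g(N+1-j))$, we see that \eqref{Q} is the statement
\begin{equation}\label{stab}
(MJ_\mu)(z,0)=\beta_\mu J_\mu(z)\ ,\qquad\beta_\mu=\prod_{j=1}^NB\big(\mu_j+g(N+1-j),\,g\big)\ .
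\end{equation}

\emph{Partitions.} Let $\mu$ be a partition. Let $\mathcal V_\mu$ consist of the symmetric polynomials all of whose exponents, after ordering, are $\le\mu$ in dominance order. In $N$ variables it has the basis $\prod_re_r^{\nu_r-\nu_{r+1}}$, $\nu\le\mu$, where $\nu_{N+1}=0$ \cite[Ch.~I, \S2]{mac}. By \eqref{roots}, $e_r(\zeta)$ is a combination of the monomials of $e_r(z)$. Its lexicographically leading term is $(\omega_{r+1}+\dots+\omega_{N+1})\,z_1\cdots z_r$. So $M$ maps $\mathcal V_\mu$ in $N$ variables into $\mathcal V_\mu$ in $N+1$ variables, and it multiplies the coefficient of $z^\mu$ by
\[
\int\prod_{r=1}^N(\omega_{r+1}+\dots+\omega_{N+1})^{\mu_r-\mu_{r+1}}\prod_j\omega_j^\lambda\,d\omega=\beta_\mu\ .
\]
(Substitute $\omega_{r+1}+\dots+\omega_{N+1}=t_1\cdots t_r$.) By induction $J_\mu\in\mathcal V_\mu$, with a nonzero coefficient of $z^\mu$. Moreover the difference of the two sides of \eqref{stab} lies in $\mathcal V_\mu$ and has no term $z^\mu$.

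By Step 2 and \eqref{gauge}, $J_\mu$ is an eigenfunction of
\[
S_N=\sum_j\theta_j^2+2g\sum_{j<l}\frac{z_j\theta_j-z_l\theta_l}{z_j-z_l}\ ,\qquad\theta_j=z_j\frac{\partial}{\partial z_j}\ .
\]
A symmetric polynomial eigenfunction with leading monomial $z^\nu$ has the eigenvalue $E_N(\nu)=\sum_j\nu_j(\nu_j+2g(N-j))$. At $z_{N+1}=0$ the operator $S_{N+1}$ reduces to $S_N+2g\sum_j\theta_j$, and $MJ_\mu=J_{(\mu,0)}$. So both sides of \eqref{stab} have the $S_N$--eigenvalue $E_N(\mu)$. But $E_N(\nu)<E_N(\mu)$ for $\nu<\mu$. Their difference therefore has no leading monomial and is zero.

\emph{All $k$.} Unfolding \eqref{Phi} gives $\Phi_k(x)=\int e^{ik\cdot v}\,dm_x(v)$ with a positive measure $m_x$ of compact support. Here $v_1+\dots+v_r$ is the trace of the $r$--particle configuration in the recursion. The two sides of \eqref{Q} are thus the Laplace transforms of the positive measures
\begin{equation}\label{measures}
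\int K_0(x,y)\,m_y\,dy\qquad\text{and}\qquad m_x*\big(\mathbf 1_{t<0}\,\sigma(t)^\lambda\,dt\big)^{\otimes N}\ .
\end{equation}
The variables $Y_r=e^{2\alpha(v_1+\dots+v_r)}$ are bounded on their supports. For a partition $\mu$, the function $e^{ik\cdot v}$ is a fixed positive weight times $\prod_rY_r^{\mu_r-\mu_{r+1}}$, and every monomial in $Y$ arises in this way. So the two weighted measures are finite and have the same moments. By Weierstrass' theorem they are equal.

The equality persists as $\alpha\to0$, because $\sigma(t)/|t|\to1$ locally uniformly and bounded $v$ implies bounded $y$. Finally, the Laplace transform of the second measure converges absolutely when all $\Im k_j<0$. \hfill$\Box$

\paragraph{4.) Orthogonality and annihilation on the line}
Put $\rho(x)=\mathbf 1_{x_1<R}\prod_j\sigma(R-x_j)^\lambda$. For either size of $x$, the definition of $K$ gives
\begin{equation}\label{extra}
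\rho(x)\,K_{-u}(x,y)=e^{-iuR}\,\rho(y)\,K_u\big((R,y),x\big)\ .
\end{equation}
In other words, the cut--off is a particle at $R$. Let $y$ have $N$ entries and $k$ have $N+1$. We apply \eqref{extra} with $N+1$ entries in $x$ and use \eqref{Q}; then we apply it with $N$ entries in $x$ and use \eqref{Phi}:
\begin{align}
\int\rho(x)K_{-u}(x,y)\,\Phi_k(x)\,dx&=e^{-iuR}\prod_{j=1}^{N+1}\gamma(u-k_j)\;\rho(y)\,\Phi_k(R,y)\ ,\label{one}\\
\rho(y)\,\Phi_k(R,y)&=e^{ik_{N+1}R}\int\rho(x)K_{-k_{N+1}}(x,y)\,\Phi_{k'}(x)\,dx\ .\label{two}
\end{align}
Insert \eqref{two} in \eqref{one}, set $u=-p_{N+1}$, multiply by $\Phi_{p'}(y)$ and integrate over $y$. On the left use \eqref{Phi}, and on the right use \eqref{Q}. By induction on $N$,
\begin{equation}\label{cauchy}
\int_{W_N}\rho\,\Phi_p\,\Phi_k\,dx=e^{iR\tr(k+p)}\prod_{j,l=1}^N\gamma(-k_j-p_l)\ ,\qquad\Im(k_j+p_l)<0\ .
\end{equation}
For imaginary $k$ and $p$ all integrands are positive. By \eqref{shift} this justifies the changes of order in general.

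\emph{Symmetry.} The right side of \eqref{cauchy} is symmetric in $k$. Take $\alpha>0$, $R=0$, and $\Phi_p=\tilde\Delta^ge_NJ_\mu$ with $\mu$ any partition. These $J_\mu$ span the symmetric polynomials. So by Weierstrass' theorem and \eqref{shift}, $\Phi_k$ is symmetric in $k$. By continuity this includes $\alpha=0$. Hence $\psi_N$ is antisymmetric in $k$.

\emph{Orthogonality.} For a test function $h$ on $\mathbb R^n$ put $\hat h(t)=\int e^{iv\cdot t}h(v)\,dv$. By the definition of $\gamma$ and the rapid decay of $\hat h$, as $R\to\infty$,
\begin{equation}\label{delta}
\int h(v)\prod_{j}\frac{e^{-iv_jR}\,\gamma(v_j+i0)}{\sigma(R)^\lambda}\,dv
=\int_{t_j>-R}\prod_j\Big(\frac{\sigma(R+t_j)}{\sigma(R)}\Big)^\lambda\hat h(t)\,dt\ \longrightarrow\ (2\pi)^nh(0)\ .
\end{equation}
If $h$ depends on further variables, the convergence is uniform together with all derivatives in them.

Let $k$ and $p$ be real. In \eqref{cauchy} replace $p$ by $-p-i\varepsilon$, divide by $\sigma(R)^{N\lambda}$, and let $\varepsilon\downarrow0$. The pairing of $\Phi_p$ and $\Phi_k$ with cut--off becomes
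\[
\sigma(R)^{-N\lambda}\,e^{-iR\tr(p-k)}\prod_{j,l}\gamma(p_l-k_j+i0)\ .
\]
Both $k$ and $p$ have distinct entries. So near any point there is a permutation $\tau$ such that all factors with $l\ne\tau(j)$ are smooth. Applying \eqref{delta} with $v_j=p_{\tau(j)}-k_j$, we obtain the limit
\[
\prod_{j<l}|\gamma(k_j-k_l)|^2\sum_{\tau\in\mathfrak S_N}\prod_j2\pi\,\delta(p_{\tau(j)}-k_j)\ .
\]
The constants \eqref{norm} cancel the prefactor and supply the sign of $\tau$. This proves \eqref{orth}.

\emph{Annihilation.} By \eqref{one} and \eqref{two}, with $u+i\varepsilon$ in place of $u$, the integral of $a_u\Phi_k$ with cut--off tends for $\varepsilon\downarrow0$ to
\begin{equation}\label{cutann}
\sigma(R)^{-\lambda}\,e^{-i(u-k_{N+1})R}\prod_{j=1}^{N+1}\gamma(u-k_j+i0)\;G_R\ ,
\end{equation}
where $G_R=\int\chi_R(x)K_{-k_{N+1}}(x,y)\,\Phi_{k'}(x)\,dx$. We claim that, for fixed $y$ and as a distribution in $k$,
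\begin{equation}\label{asym}
G_R\ \longrightarrow\ \prod_{j=1}^N\gamma(k_j-k_{N+1})\;\Phi_{k'}(y)\ .
\end{equation}
Only $x_1$ is unbounded in $G_R$. We have $t/(1+2\alpha t)\le\sigma(t)\le t$ for $t>0$, and $\Phi_0=\text{const}\cdot\Delta^g$ when $\alpha=0$. Hence $K_0(x,y)\Phi_0(x)$ is at most $\prod_{j,l}|x_j-y_l|^\lambda$ times a polynomial in $x_1$. Integrating $e^{-ik_{N+1}\tr x}$ against a test function produces a factor that decays rapidly in $x_1$. So the region $R/2<x_1<R$ contributes nothing in the limit, and on the rest $\chi_R$ tends boundedly to $1$. The same limit is obtained with the factor $e^{-\varepsilon(\tr x-\tr y)}$, $\varepsilon\downarrow0$, in place of $\chi_R$. Now \eqref{Qt} gives \eqref{asym}.

Pair \eqref{cutann} with a test function $h(u,k)$ supported in $u\ne k_1,\dots,k_N$. By \eqref{delta}, the integral over $u$ yields test functions of $k$ that converge in $C_c^\infty$. Pairing them with \eqref{asym}, we find that \eqref{cutann} tends to
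\[
2\pi\,\delta(u-k_{N+1})\prod_{j=1}^N|\gamma(k_j-k_{N+1})|^2\;\Phi_{k'}(y)\ .
\]
This is \eqref{annih}.

\paragraph{5.) The ring}
By scaling we take $L=2\pi$, so $\alpha=i/2$ and $z_j=e^{ix_j}$. For fixed $x$, the integrand of $\Phi_k(x)$ is the one for $\alpha=0$ times a bounded factor. This factor is holomorphic in $\alpha$ on $\{\Re\alpha>0\}\cup\{|\alpha|<\pi/(x_1-x_N)\}$. Hence \eqref{J}, for partitions $\mu$, continues to $\alpha=i/2$, together with its eigenvalue equations. With \eqref{shift}, for real $u$,
\begin{equation}\label{ring}
\Phi_k(x)=D(x)^g\,e^{i(u+g(N-1)/2)\tr x}\,J_\mu(z)\ ,\qquad k_j=u+\mu_j+g(N-j)\ .
\end{equation}
These are the sets \eqref{admissible}. This proves part 4 and the formula for the boundary phase.

Now let $k$ have $N+1$ entries and let $u\in k_{N+1}-\mathbb N_0$. Then \eqref{ring} holds for $N+1$ particles with this $u$ and $\mu_{N+1}=k_{N+1}-u$. Let $I_b(y)$ be the integral of $a_u\Phi_k$ over $y\prec x$ within $(b,b+2\pi)$. Put $w_l=e^{iy_l}$, and write $\doteq$ for equality up to a constant of modulus one. We use the branch of $(1-z/w_l)^\lambda$ that is holomorphic in $|z|<1$ and equals $1$ at $z=0$. Then
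\[
D(x)\doteq\Delta(z)\,e^{-iN\tr x/2}\ ,\qquad|s(x_j-y_l)|^\lambda\doteq(1-z_j/w_l)^\lambda\,e^{-i\lambda(x_j-y_l)/2}\ ,
\]
so that, with $A(y)=D(y)^{-\lambda}e^{i(u+\lambda(N+1)/2)\tr y}$,
\[
I_b(y)\doteq A(y)\int\Delta(z)\,J_\mu(z)\prod_{j,l}(1-z_j/w_l)^\lambda\prod_j\frac{dz_j}{z_j}\ .
\]
The integrand is antisymmetric in $z$, so all arcs may start at $e^{ib}$, as in \cite[Sec.~3.3]{koh}. Then $z_1$ runs over the full circle and gives the residue at $0$. The residue vanishes if $\mu_{N+1}>0$, since then $e_{N+1}$ divides $J_\mu$. If $\mu_{N+1}=0$, then \eqref{stab} gives $I_b\doteq2\pi\beta_{\mu'}A(y)\,G(e^{ib})$, where
\[
G(t)=\int_t^{w_1}\!\!\cdots\int_t^{w_N}\Delta(\zeta)\,J_{\mu'}(\zeta)\prod_{j,l}(1-\zeta_j/w_l)^\lambda\,d\zeta\ .
\]
As $G$ is antisymmetric in $w$, this expression already has the boundary phase of $\Phi_{k'}$, and so it is valid on all of $W_N$. As $G$ is holomorphic in $|t|<1$ and continuous up to the boundary, its average over $b$ is $G(0)$.

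In $G(0)$, antisymmetry lets $\zeta_j$ run from $w_{j+1}$ to $w_j$, with $w_{N+1}=0$. For real $w_1>\dots>w_N>0$ that integral is evaluated by \eqref{M} and by \eqref{stab} at $\mu'-\lambda$, which lies in the range of Lemma~\ref{lem}:
\begin{equation}\label{G0}
G(0)\doteq\beta_{\mu'-\lambda}\;\Delta(w)^{2\lambda+1}\,e_N(w)^{1-(N-1)\lambda}\,J_{\mu'}(w)\ .
\end{equation}
To reach the circle, put $w_l=e^{2\alpha y_l}$ and move $\alpha$ to $i/2$ through $\Re\alpha>0$. Let $\zeta_j$ follow $e^{2\alpha\xi}$, $y_{j+1}<\xi<y_j$, for $j<N$, and let $\zeta_N$ follow the segment $[0,w_N]$. No factor $1-\zeta_j/w_l$ vanishes inside these paths, and a change of branch is a constant of modulus one. So \eqref{G0} persists. Comparing with \eqref{ring}, we get
\begin{equation}\label{ringann}
\frac1{2\pi}\int_0^{2\pi}I_b\,db=\vartheta\cdot2\pi\,\delta(u,k_{N+1})\,C_N(k)^{-2}\,\Phi_{k'}\ ,\qquad|\vartheta|=1\ .
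\end{equation}

Finally let $\Phi_p$ and $\Phi_k$ have the same boundary phase, say with $u=p_{N+1}\le k_{N+1}$. Denote by $(\cdot,\cdot)$ the pairing over ordered points of an interval of length $2\pi$; it does not depend on the interval. By \eqref{Phi} and Fubini's theorem, $(\Phi_p,\Phi_k)=(\Phi_{p'},I_b)$ for every $b$. Absolute convergence, uniformly in $b$, is clear for $\lambda\ge0$. For $\lambda<0$ the integrand is at most a constant times
\[
\Big|\frac{\Delta(z)\,\Delta(w)}{\prod_{j,l}(z_j-w_l)}\Big|^{|\lambda|}=\Big|\det\Big[\frac1{z_j-w_l}\,,\,1\Big]\Big|^{|\lambda|}\ ,
\]
which is integrable because $|\lambda|<1$. We average over $b$ and use \eqref{ringann}. Taking $p=k$ shows that $\vartheta=1$, which proves \eqref{annih}. Induction on $N$ then gives \eqref{orth}. Theorem~\ref{thm} is proved. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop}}

Step 4 and monotone convergence in $\varepsilon$ give $\int\chi_R|Th|^2\to\|h\|^2$. By Fatou's lemma, $\|Th\|\le\|h\|$.

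For $\Im u>0$, Lemma~\ref{lem} at $k=0$ is Schur's test for $K_u$, so $K_u$ is bounded on $L^2(W_N)$. The lemma also gives $K_uT=Tq_u$ and $K_u^*T=Tq_u^*$, where $q_u(k)=\prod_j\gamma(u-k_j)$. Hence $T^*T$ commutes with all $q_u$ and their adjoints. These functions separate the points of $W_N$, since $q_u$ is unbounded exactly as $u$ approaches one of the $k_j$. So $T^*T$ commutes with every bounded multiplication operator. In particular, for $N+1$ particles, $\|Th\|=\|T(e^{-iRk_{N+1}}h)\|$.

By \eqref{two} and \eqref{asym}, as $R\to\infty$ we have pointwise in $(t,y)$
\[
\sqrt{N+1}\;T(e^{-iRk_{N+1}}h)(R+t,y)\ \longrightarrow\ \frac1{\sqrt{2\pi}}\int e^{ik_{N+1}t}\,\big(T\tilde h(\cdot,k_{N+1})\big)(y)\,dk_{N+1}\ ,
\]
where $\tilde h=C_N\prod_{j\le N}\gamma(k_j-k_{N+1})\,h$ has the same modulus as $h$. Fatou's lemma, Plancherel's theorem in $t$, and induction on $N$ yield $\|Th\|\ge\|h\|$. \hfill$\Box$

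\section{Conclusions}

Kohler's theorem, with the ring annihilation integral averaged over its origin, follows from the algebraic identity \eqref{source} and the integral equation \eqref{Q}. The first makes the created states eigenfunctions. The second evaluates the annihilation integral and the scalar product, on the line by adding a particle at the cut--off and on the ring by a residue. The attractive range $-1<\lambda<0$ needs no separate method, and no higher conserved quantities have to be constructed. Completeness of the scattering states is not part of the theorem and has not been addressed here.

\end{document}
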